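\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\Large\bf Short proofs of real-rootedness and ultra log-concavity\\[2pt]
theorems for rank-two matroid Ehrhart $h^*$-polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fu recently proved two theorems on the Ehrhart $h^*$-polynomials of rank-two matroids. With three parallel classes, the polynomial is real-rooted if some class has at most three elements, but not for the class sizes $(4,561,600)$, or $(4,a,a+29)$ with $a$ large. For every rank-two matroid, its coefficients are ultra log-concave. We give short elementary proofs of both theorems in full, starting from one pair of recurrences. Real-rootedness follows from a telescoping sum of squares. All the counterexamples follow from thirteen steps of a continued fraction, which can be checked by hand. The main inequality behind ultra log-concavity follows from a single change of sign.
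\par\smallskip\noindent\textbf{Keywords:} Matroid base polytope; $h^*$-polynomial; real-rootedness; ultra log-concavity; continued fraction
\par\smallskip\noindent\textbf{Mathematics Subject Classification:} 05B35, 52B20, 26C10
\end{abstract}

\section{Introduction}
The bases of a matroid determine a lattice polytope, and hence a lattice-point counting problem. Our matroid terminology is that of~\cite{Oxley}. For a matroid $M$ on a ground set $E$, the \emph{base polytope} $P(M)\subseteq\mathbb R^E$ is the convex hull of the indicator vectors of the bases. By Ehrhart's theorem~\cite{Ehrhart}, there is a polynomial $h_M^*(t)=\sum_jh_j^*t^j$ such that
\[
 \sum_{q\ge0}|qP(M)\cap\mathbb Z^E|\,t^q=\frac{h_M^*(t)}{(1-t)^{\dim P(M)+1}}.
\]
This is the \emph{Ehrhart $h^*$-polynomial} of $M$. It has constant term $1$ and nonnegative coefficients~\cite[Theorem 2.1]{Stanley}, so any real zero is negative. Deleting loops or passing to the dual matroid replaces $P(M)$ by a lattice-equivalent polytope and leaves $h_M^*$ unchanged.

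De Loera, Haws, and K\"oppe~\cite[Conjecture 2(A)]{DLHK} predicted that $(h_j^*)$ is always unimodal. Ferroni~\cite[Conjecture 1.3]{Ferroni} predicted that $h_M^*$ is even \emph{real-rooted}, meaning that it has no nonreal zero. Ferroni, Jochemko, and Schr\"oter~\cite{FJS} computed $h_M^*$ in rank two and confirmed real-rootedness for the sparse paving matroids of that rank. Fu~\cite{Fu} then settled both conjectures in rank two, the first positively and the second negatively. Real-rootedness for wheels and whirls has since been proved by Cao and Fu~\cite{CaoFu}.

This paper gives simpler proofs of the two main theorems of~\cite{Fu}. The first concerns the \emph{theta graph} $\Theta(c,a,b)$, in which two vertices are joined by three internally disjoint paths of lengths $c,a,b$. Its cycle matroid is dual to the loopless rank-two matroid whose parallel classes have sizes $c,a,b$. Write $h_{c,a,b}$ for the common $h^*$-polynomial of these two matroids.

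\begin{theorem}[{Fu~\cite[Theorem 1.1]{Fu}}]\label{thm:roots}
\leavevmode
\begin{itemize}
\item[$\mathrm{(1)}$] For $c\in\{1,2,3\}$ and $c\le a\le b$, every zero of $h_{c,a,b}$ is real, negative, and simple.
\item[$\mathrm{(2)}$] The polynomial $h_{4,561,600}$ has a nonreal zero.
\item[$\mathrm{(3)}$] The polynomial $h_{4,a,a+29}$ has a nonreal zero whenever $a$ is large enough.
\end{itemize}
\end{theorem}

The second theorem concerns coefficients. A positive sequence $(\gamma_j)_{j=0}^d$ is \emph{ultra log-concave of order $d$} when $\gamma_j/\binom dj$ is log-concave in $j$, that is, when
\begin{equation}\label{eq:ulc}
 (j+1)(d-j+1)\gamma_{j-1}\gamma_{j+1}\le j(d-j)\gamma_j^2\qquad(1\le j<d).
\end{equation}

\begin{theorem}[{Fu~\cite[Theorem 1.2]{Fu}}]\label{thm:ulc}
If $M$ has rank two or corank two and $d=\deg h_M^*$, then $h_0^*,\ldots,h_d^*$ are positive and form an ultra log-concave sequence of order $d$. Consequently, this sequence is strictly log-concave and unimodal.
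\end{theorem}

As in~\cite{Fu}, we start from the formulas for $h_M^*$ in~\cite{FJS}. No result of~\cite{Fu} is assumed, but we keep several of its ideas: the comparison with the Jacobi-type polynomials $J_{a,b}$, the use of a Laguerre inequality for the reversed polynomial, and the deduction of \eqref{eq:ulc} from two bounds on $h_{j+1}^*/h_j^*$. In each of the three arguments we replace the hardest step.
\begin{itemize}
\item For Theorem~\ref{thm:roots}(1), the proof in~\cite{Fu} uses Jacobi--Gauss--Lobatto quadrature, explicit integrals, a separate argument for $c=3$, and two exceptional polynomials. We use one sum of squares and the Cauchy--Schwarz inequality, in the same way for $c=1,2,3$.
\item For parts (2) and (3), it uses the exact evaluation of a polynomial of degree $564$, a uniform convergence lemma, and three $33$-term sums. We obtain both parts from one short continued fraction, all of whose steps are printed in Table~\ref{tab:cf}.
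\item For the lower ratio bound in Theorem~\ref{thm:ulc}, it uses two auxiliary lemmas and three separate estimates, depending on the largest class and the parity of $|E|$. We use the fact that a certain sequence changes sign once.
\end{itemize}

Section~\ref{sec:formula} sets up the recurrences. Sections~\ref{sec:real} and~\ref{sec:failure} prove the positive and negative parts of Theorem~\ref{thm:roots}, and Section~\ref{sec:ulc} proves Theorem~\ref{thm:ulc}. The last three sections are independent of one another.

\section{The coefficient formula and two recurrences}\label{sec:formula}
This section rewrites the rank-two formula in terms of polynomials that satisfy simple recurrences. Binomial coefficients $\binom aj$ vanish unless $0\le j\le a$, and $[t^j]$ extracts the coefficient of $t^j$. Put
\[
 J_{a,b}(t):=\sum_{j\ge0}\binom aj\binom bjt^j.
\]
For a fixed integer $m\ge3$, define
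\[
 B_k:=J_{k,m-1-k},\qquad D_k:=J_{k,m-k}',\qquad T_k:=\frac{tD_k}{k(m-k)},\qquad p_a:=\sum_{k=1}^akT_k.
\]
Here $0\le k<m$ for $B_k$, $0\le k\le m$ for $D_k$, and $0<k<m$ for $T_k$. Note that $B_0=1$, $D_0=0$, $T_1=t$, and
\[
 B_k=B_{m-1-k},\qquad D_k=D_{m-k},\qquad T_k=T_{m-k}.
\]
The polynomial $T_k$ has no constant term, and for $j\ge1$,
\begin{equation}\label{eq:Tcoeff}
 [t^j]T_k=\frac1j\binom{k-1}{j-1}\binom{m-k-1}{j-1}=\frac1k\binom kj\binom{m-k-1}{j-1}.
\end{equation}

Let $M$ be a loopless rank-two matroid on $m$ elements, with parallel classes of sizes $a_1,\ldots,a_s$. If $s=2$, then $h_M^*=J_{a_1-1,a_2-1}$~\cite[Example 2.13]{FJS}. If $s\ge3$, then $M$ is connected, and~\cite[Proposition 5.1]{FJS} states that
\begin{equation}\label{eq:fjs}
 h_M^*=\sum_{j\ge0}\binom m{2j}t^j-\sum_{i=1}^sp_{a_i}.
\end{equation}

The following identities are instances of Gauss's contiguous relations.

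\begin{lemma}\label{lem:rec}
We have
\begin{align}
 B_k+kT_k&=J_{k,m-k}=B_{k-1}+(m-k)T_k&&(0<k<m),\label{eq:pascal}\\
 D_k-kB_k&=(1-t)B_k'=D_{k+1}-(m-1-k)B_k&&(0\le k<m).\label{eq:derivative}
\end{align}
In particular,
\begin{equation}\label{eq:rec}
 B_k-B_{k-1}=(m-2k)T_k,\qquad D_{k+1}-D_k=(m-2k-1)B_k.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Tcoeff}, the first equality in \eqref{eq:pascal} is Pascal's rule. With $l=m-1-k$, the coefficient of $t^j$ in $kB_k+(1-t)B_k'$ is
\[
 (k-j)\binom kj\binom lj+(j+1)\binom k{j+1}\binom l{j+1}=(j+1)\binom k{j+1}\binom{l+1}{j+1}=[t^j]D_k.
\]
This is the first equality in \eqref{eq:derivative}. The second equalities follow on replacing $k$ by $m-k$ and by $m-1-k$, respectively.
\end{proof}

Summing the first recurrence and using $T_r=T_{m-r}$ gives
\begin{equation}\label{eq:Bsum}
 B_k=1+\sum_{r=1}^k(m-2r)T_r=1+p_{m-1}-p_{m-1-k}-p_k.
\end{equation}
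Sorting the $2j$-element subsets of $\{1,\ldots,m\}$ by their $(j+1)$st element shows that the first sum in \eqref{eq:fjs} equals $1+p_{m-1}$. Hence, for $s\ge3$,
\begin{equation}\label{eq:main}
 h_M^*=B_k+p_k+p_l-\sum_{i=1}^sp_{a_i}\qquad(k,l\ge0,\ k+l=m-1).
\end{equation}
This is equivalent to~\cite[equation (2.4)]{Fu}. Each proof below begins with a choice of $k$ and $l$.

\section{Real-rootedness for small parallel classes}\label{sec:real}
Like~\cite[Section 5.2]{FJS} and~\cite[Section 3]{Fu}, we look for points at which the $h^*$-polynomial alternates in sign. At the points chosen here, every term except $p_c$ is an explicit multiple of $B_k$, and $p_c$ is controlled by a sum of squares.

\subsection{Formulas for three parallel classes}
Taking $(k,l)=(a,b)$ in \eqref{eq:main} gives $h_{1,a,b}=J_{a,b}-t$. In particular, $h_{1,1,b}=1+(b-1)t$. All remaining cases of Theorem~\ref{thm:roots}(1) have the following form.

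\begin{lemma}\label{lem:three}
Let $c\le a\le b$ and $a\ge2$. For $c=1,2,3$, let $(k,l)$ be $(a-1,b)$, $(a,b+1)$, $(a+1,b+1)$, respectively, and put $m=k+l+1$. Then $c\le k\le l$, and
\[
 h_{c,a,b}=\begin{cases}B_k+lT_l-p_c,&c=1,2,\\ B_k+kT_k+lT_l-p_c,&c=3.\end{cases}
\]
\end{lemma}
\begin{proof}
For $c=2,3$, we have $m=a+b+c$, and this is \eqref{eq:main}. For $c=1$, where $m=a+b$, use $p_1=t$ and the identity $J_{k+1,l}=B_k+lT_{k+1}=B_k+lT_l$ from \eqref{eq:pascal}.
\end{proof}

\subsection{A sum of squares at the critical points}
Identity \eqref{eq:squares} below is a form of the Christoffel--Darboux formula~\cite[Section 3.2]{Szego}. We check it directly from \eqref{eq:rec}.

\begin{lemma}\label{lem:squares}
Let $1\le k\le l$ and $m=k+l+1$. There are numbers $0<x_1<\cdots<x_k$ such that, at $t=-x_i$, we have $(-1)^iB_k>0$, $kT_k=lT_l=x_iB_k$, and
\begin{equation}\label{eq:squares}
 \sum_{r=1}^kr(m-r)(m-2r)T_r^2=(k+1)(l+1)x_iB_k^2.
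\end{equation}
\end{lemma}
\begin{proof}
Leibniz's rule gives
\[
 \frac1{k!}\frac{d^k}{du^k}\bigl(u^k(1-u)^l\bigr)=(1-u)^lJ_{k,l}\Bigl(-\frac u{1-u}\Bigr).
\]
By Rolle's theorem, the left side has $k$ distinct zeros in $(0,1)$. Thus $B_k=J_{k,l}$, which has degree $k$, has $k$ simple negative zeros. The function $B_k/(1-t)^m$ vanishes at these zeros and at $-\infty$. It therefore has a critical point between any two consecutive zeros and another to the left of them all. Call these points $-x_1>\cdots>-x_k$. Since $B_k(0)=1$, the sign of $B_k(-x_i)$ is $(-1)^i$. At $t=-x_i$ we have $(1-t)B_k'=-mB_k$, so \eqref{eq:derivative} becomes
\begin{equation}\label{eq:critical}
 D_k=-(l+1)B_k,\qquad D_{k+1}=-(k+1)B_k.
\end{equation}
As $T_l=T_{k+1}$, this gives $kT_k=lT_l=x_iB_k$.

Now evaluate all polynomials at $t=-x$, where $x=x_i$, and set
\[
 K_r:=r(m-r)B_r^2-B_rD_r+xD_rD_{r+1}\qquad(0\le r\le k).
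\]
For $r\ge1$, write $\lambda=r(m-r)$, $\nu=m-2r$, and $S=B_r+B_{r-1}$. Then $xD_r=-\lambda T_r$, and \eqref{eq:rec} gives
\[
 K_{r-1}=\lambda B_{r-1}^2-B_{r-1}D_r+xD_{r-1}D_r,\qquad D_{r+1}-D_{r-1}=\nu(S-T_r).
\]
Therefore
\[
 K_r-K_{r-1}=\nu T_r(\lambda S-D_r)+\nu xD_r(S-T_r)=\frac{1+x}x\,\lambda\nu T_r^2.
\]
Finally, $K_0=0$, and $K_k=(k+1)(l+1)(1+x)B_k^2$ by \eqref{eq:critical}. Summing over $r$ proves \eqref{eq:squares}.
\end{proof}

\subsection{The real-rooted cases}
\begin{proof}[Proof of Theorem~\ref{thm:roots}(1)]
We may assume $a\ge2$. Take $k,l,m$ from Lemma~\ref{lem:three}, and let $x$ be one of the numbers $x_i$ from Lemma~\ref{lem:squares}. At $t=-x$,
\[
 h_{c,a,b}=(1+\gamma x)B_k-p_c,
\]
where $\gamma=1$ for $c=1,2$ and $\gamma=2$ for $c=3$. Apply the Cauchy--Schwarz inequality to $p_c=\sum_{r\le c}rT_r$. By \eqref{eq:squares} and $4(k+1)(l+1)\le(m+1)^2$, we obtain
\[
 p_c^2\le\sigma_c(m)\,xB_k^2,\qquad
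 \sigma_c(m):=\frac{(m+1)^2}4\sum_{r=1}^c\frac r{(m-r)(m-2r)}.
\]
The quotients $(m+1)/(m-r)$ and $(m+1)/(m-2r)$ decrease with $m$, and hence so does $\sigma_c(m)$. For $c=1,2,3$ we have $m\ge4,6,9$, respectively, and
\[
 \sigma_1(4)=\frac{25}{24}<4,\qquad\sigma_2(6)=\frac{147}{40}<4,\qquad\sigma_3(9)=\frac{145}{24}<8.
\]
Thus $p_c^2<4\gamma xB_k^2\le(1+\gamma x)^2B_k^2$. It follows that $h_{c,a,b}$ alternates in sign at $0,-x_1,\ldots,-x_k$.

Each of the $k$ intervals between these points contains an odd number of zeros, counted with multiplicity. Since $T_l=T_{k+1}$, the degree of $h_{c,a,b}$ is at most $k+1$. So each interval contains exactly one zero. A remaining zero, if there is one, is real and lies outside the intervals. Hence all zeros are real and simple, and therefore negative.
\end{proof}

The same proof gives~\cite[Theorem 3.3]{Fu} on the class sizes $(1,1,a,b)$ with $a\le b$ and $b\ge2$. There $h_M^*=B_k+lT_l-2p_1$ with $(k,l)=(a,b+1)$, and $4\sigma_1(m)\le4\sigma_1(5)=3<4$.

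\section{Nonreal zeros}\label{sec:failure}
This section proves parts (2) and (3) of Theorem~\ref{thm:roots} together. Following~\cite[Section 4]{Fu}, we reverse the polynomial and violate a Laguerre inequality at one point. Our evaluation points are close to the ones used there. We show that, up to a negligible term, the test depends on just one value of a logarithmic derivative.

\subsection{Reduction to a logarithmic derivative}
Let $h=h_{4,a,b}$ with $4\le a\le b$, and put
\[
 k=a+2,\qquad n=b+2,\qquad m=k+n,\qquad\delta=n-k,\qquad N=(k+1)(n+1).
\]
Write $\vartheta=z\,d/dz$, and define
\[
 Q(z):=Nz^{k+1}h(1/z),\qquad f(z):=z^kJ_{k,n}(1/z),\qquad\rho:=-\frac{\vartheta f}f.
\]

\begin{lemma}\label{lem:reversal}
The function $Q$ is a polynomial, and $Q=(g-\eta)f$, where
\[
 g:=U+V\rho,\qquad\eta:=Nz^{k+1}p_4(1/z)/f,
\]
\[
 U:=\delta(\delta-1)\Bigl(1+\frac1n\Bigr)+\bigl(N+k(m+2)\bigr)z,\qquad V:=2+\frac{\delta^2+m}{kn}+(m+2)z.
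\]
\end{lemma}
\begin{proof}
Put $y=J_{k,n}$. Equation \eqref{eq:main} for the pair $(a+2,b+1)$ and equation \eqref{eq:pascal} give
\[
 h+p_4=B_k+kT_k+(k-1)T_{k-1}+(n-1)T_{n-1}=y+\frac{tD_{k-1}}{n+1}+\frac{tD_{k+1}}{k+1}.
\]
By Lemma~\ref{lem:rec},
\[
 D_{k-1}=y'-(\delta+1)(y-ty'/k),\qquad D_{k+1}=y'+(\delta-1)(y-ty'/n).
\]
Hence
\[
 N(h+p_4)=\bigl(N+(\delta^2-m-2)t\bigr)y+\Bigl(m+2+\Bigl(2+\frac{\delta^2+m}{kn}\Bigr)t\Bigr)ty'.
\]
In particular, $\deg h\le k+1$. Now substitute $t=1/z$, $y=z^{-k}f$, and $ty'=z^{-k}(k+\rho)f$.
\end{proof}

Suppose that $h$ is real-rooted. Then every zero $\zeta$ of $Q$ satisfies $\zeta\le0$. At a point $z<0$ with $Q(z)\ne0$, we get the Laguerre-type inequality
\[
 \vartheta^2\log|Q|=-\sum_\zeta\frac{z\zeta}{(z-\zeta)^2}\le0.
\]
In terms of $G:=g-\eta$, this says that
\begin{equation}\label{eq:laguerre}
 G\,\vartheta^2G-(\vartheta G)^2-G^2\vartheta\rho\le0\qquad\text{whenever $z<0$ and $Gf\ne0$.}
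\end{equation}

To evaluate the left side, note that $f=\sum_i\binom ki\binom n{i+\delta}z^i$ is monic of degree $k$. Comparing consecutive coefficients gives the hypergeometric equation $\vartheta(\vartheta+\delta)f=z(k-\vartheta)^2f$. Dividing by $f$ and using $\vartheta^2f/f=\rho^2-\vartheta\rho$, we find
\[
 (1-z)\vartheta\rho=\rho(\rho-\delta)-z(k+\rho)^2.
\]
At $z=-1/x$, this equation and its derivative read
\begin{equation}\label{eq:riccati}
 \vartheta\rho=\frac{x\rho(\rho-\delta)+(k+\rho)^2}{x+1},\qquad
 \vartheta^2\rho=(2\rho-\delta)\vartheta\rho+\frac{(m-1)\vartheta\rho+(k+\rho)^2}{x+1}.
\end{equation}
Since $U$ and $V$ are linear in $z$,
\begin{equation}\label{eq:g}
 \vartheta g=\vartheta U+\rho\,\vartheta V+V\vartheta\rho,\qquad
 \vartheta^2g=\vartheta U+(\rho+2\vartheta\rho)\vartheta V+V\vartheta^2\rho.
\end{equation}
Thus the single number $\rho(-1/x)$ determines $g$, $\vartheta g$, and $\vartheta^2g$ at $-1/x$.

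That number is given by a classical hypergeometric continued fraction; see~\cite[Section 2.5]{AAR}. Indeed, the equation for $f$ can be written as $z(1-z)f''+(\delta+1+(2k-1)z)f'=k^2f$. Differentiate it $i$ times and put $u_i=x^{-i}f^{(i)}(-1/x)$, where $x>0$. This gives
\[
 (k-i)^2u_i=\bigl((\delta+1+i)x-2(k-i)+1\bigr)u_{i+1}-(x+1)u_{i+2},
\]
with $u_k=k!\,x^{-k}$ and $u_{k+1}=0$. So the ratios $\rho_i:=u_{i+1}/u_i$ satisfy $\rho_k=0$ and
\begin{equation}\label{eq:cf}
 \rho_i=\varphi_i(\rho_{i+1}),\qquad\varphi_i(r):=\frac{(k-i)^2}{(\delta+1+i)x-2(k-i)+1-(x+1)r},
\end{equation}
provided that the denominators met along the way are positive. In that case $u_0,\ldots,u_k>0$, and $\rho(-1/x)=\rho_0$. Where the denominator is positive, $\varphi_i(r)$ increases with $r$ and decreases with $i$ for $i<k$.

\subsection{The counterexamples}
\begin{proof}[Proof of Theorem~\ref{thm:roots}(2) and (3)]
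All functions are evaluated at $z=-1/x$. For part (2), we have $k=563$ and $\delta=39$, and we take $x=661$. For part (3), we have $\delta=29$, and we take $x=k^2/293$ with $k\ge563$ sufficiently large.

\emph{The value of $\rho$.} For each fixed $i$, the two cases give
\[
 \varphi_i(r)=\frac{(563-i)^2}{25315+663i-662r}\qquad\text{and}\qquad
 \lim_{k\to\infty}\varphi_i(r)=\frac{293}{30+i-r},
\]
respectively. In both cases $0<\varphi_{13}(12)<12$. By monotonicity, $\varphi_i$ maps $[0,12]$ into $(0,12)$ for $13\le i<k$, and hence $0<\rho_i<12$ for these $i$. Table~\ref{tab:cf} follows the interval $[0,12]$ through the remaining thirteen maps. For part (3), only finitely many maps are involved, so the bounds in the table hold up to an error that tends to zero as $k\to\infty$. We conclude that all denominators in \eqref{eq:cf} are positive, that $0<\rho_i<101$ for $0\le i<k$, and that
\[
 99.5<\rho<100.5\ \text{ in part (2)},\qquad34.5<\rho<35\ \text{ in part (3)}.
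\]

\begin{table}[ht]
\centering\small
\begin{tabular}{r|rr|rr}
 &\multicolumn{2}{c|}{Part (2)}&\multicolumn{2}{c}{Part (3), limit}\\
 $i$&lower&upper&lower&upper\\\hline
 13&0&12&0&12\\
 12&9.125&11.988&6.97&9.77\\
 11&11.469&12.351&8.61&9.39\\
 10&12.557&12.867&9.33&9.58\\
 9&13.362&13.483&9.87&9.96\\
 8&14.146&14.200&10.41&10.45\\
 7&15.012&15.040&11.01&11.04\\
 6&16.029&16.045&11.72&11.74\\
 5&17.279&17.291&12.58&12.60\\
 4&18.905&18.915&13.67&13.70\\
 3&21.205&21.215&15.15&15.19\\
 2&24.971&24.985&17.38&17.44\\
 1&33.432&33.466&21.51&21.61\\
 0&99.581&100.291&34.51&34.93
\end{tabular}
\caption{Bounds for $\rho_i$. For $i\le12$, each entry is the image of the entry above it under $\varphi_i$ or its limit, rounded outward.}\label{tab:cf}
\end{table}

\emph{The main term.} In part (2),
\[
 U=-24.0298\ldots,\quad\vartheta U=-1508.49\ldots,\quad V=0.242418\ldots,\quad\vartheta V=-1.76550\ldots.
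\]
In part (3), these quantities tend to $-67$, $-879$, $2$, and $0$, while $\vartheta\rho=\rho(\rho-29)+293+o(1)$. In both parts, \eqref{eq:riccati} gives $\vartheta^2\rho\ge(2\rho-\delta)\vartheta\rho$. Substituting the bounds for $\rho$ into \eqref{eq:riccati} and \eqref{eq:g} yields
\[
\begin{array}{c|cccc}
 &\vartheta\rho&g&|\vartheta g|&\vartheta^2g\\\hline
 \text{part (2)}&(6670,\,6840)&(0.09,\,0.34)&<70&>200000\\
 \text{part (3)}&(480,\,505)&(1.9,\,3.1)&<135&>30000.
\end{array}
\]

\emph{The error term.} Since $k!\ge(k/\mathrm e)^k$ and $k\ge563>202\,\mathrm e$,
\[
 f=\frac{u_k}{\rho_0\cdots\rho_{k-1}}\ge\frac{k!}{(101x)^k}\ge\Bigl(\frac2x\Bigr)^k.
\]
The polynomial $q:=Nz^{k+1}p_4(1/z)$ involves only $z^{k-3},\ldots,z^k$. Its coefficients are nonnegative, with sum $Np_4(1)=N\sum_{r=0}^3\binom{m-1}r\le m^5$. As $1\le x\le m^2$, for $r=0,1,2$ we have
\[
 |\vartheta^rq|/f\le m^7x^32^{-k}\le(3k)^{13}2^{-k}<2^{-400}.
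\]
Now $\eta=q/f$, $\vartheta\eta=(\vartheta q+\rho q)/f$, and $\vartheta^2\eta=(\vartheta^2q+2\rho\,\vartheta q+(\rho^2+\vartheta\rho)q)/f$. Hence all three are less than $10^{-3}$ in absolute value.

It follows that $Gf>0$, and that the left side of \eqref{eq:laguerre} exceeds
\[
 0.08\cdot190000-71^2-0.35^2\cdot6840>0\qquad\text{or}\qquad1.8\cdot29000-136^2-3.2^2\cdot505>0
\]
in part (2) or part (3), respectively. So \eqref{eq:laguerre} fails, and $h$ is not real-rooted.
\end{proof}

\section{Ultra log-concavity}\label{sec:ulc}
We prove the two ratio bounds of~\cite[Propositions 5.1 and 5.5]{Fu}. The weights $w_k$, the argument for the upper bound, and the difference of squares used at $j=1$ come from that paper. The simplification comes from expanding $h_M^*-B_d$ and tracking the tail sums of its weights. These sums give the degree, the lower bound, and the estimate needed at $j=1$.

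\subsection{An expansion with nonnegative tail sums}
Let $M$ be a loopless rank-two matroid on $m$ elements, with class sizes $a_1\ge\cdots\ge a_s$ and $s\ge3$. Define
\[
 l:=\max\{a_1,\lceil m/2\rceil-1\},\qquad d:=m-1-l=\min\{m-1-a_1,\lfloor m/2\rfloor\}.
\]
Then $1\le d\le m/2$, $l\ge d-1$, and $a_2\le d$. For $k\ge1$, let $c_k$ be the number of classes of size at least $k$, and put
\[
 \varepsilon_k:=\mathbf1_{k\le d}+\mathbf1_{k\le l}-c_k,\qquad E_r:=\sum_{k\ge r}\varepsilon_k.
\]
Either $l=a_1>d$ or $a_1\le l\le d$, so $\varepsilon_k=0$ for $k>d$. For $k\le d$, we have
\begin{equation}\label{eq:eps}
 \varepsilon_k=2-c_k\quad\text{if }2k<m,\qquad\varepsilon_k=1\quad\text{if }2k=m.
\end{equation}
In particular, $\varepsilon_k$ is nondecreasing on the indices $k\le d$ with $2k<m$. Equation \eqref{eq:main} for the pair $(d,l)$ and equation \eqref{eq:Bsum} give
\begin{equation}\label{eq:expansion}
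 h_M^*=B_d+\sum_{k=1}^dk\varepsilon_kT_k=1+\sum_{k=1}^dw_kT_k,\qquad w_k:=m-2k+k\varepsilon_k.
\end{equation}
Each $w_k$ equals $m-kc_k$ or $m/2$, so $w_k\ge0$. If $d=1$, then $h_M^*=1+w_1t$, and Theorem~\ref{thm:ulc} holds trivially. From now on, assume $d\ge2$.

\begin{lemma}\label{lem:tails}
We have $E_1=-1$, $E_2=s-3$, and $E_r\ge0$ for all $r\ge2$. Moreover, $\deg h_M^*=d$ and $h_0^*,\ldots,h_d^*>0$.
\end{lemma}
\begin{proof}
Since $\sum_kc_k=m$, we have $E_1=d+l-m=-1$, and $\varepsilon_1=2-s$ gives $E_2=s-3$. Let $2\le r\le d$. If $c_r\le2$, then $\varepsilon_k\ge0$ for all $k\ge r$, so $E_r\ge0$. Otherwise $\varepsilon_k\le-1$ for all $k<r$, so $E_r\ge-1+(r-1)\ge0$.

In particular, $\varepsilon_d=E_d\ge0$. Together with \eqref{eq:eps}, this shows that $w_d>0$. For $k\le d$, the polynomial $T_k$ has degree $k$, and its coefficients of $t,\ldots,t^k$ are positive. The last assertion now follows from \eqref{eq:expansion}.
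\end{proof}

\subsection{The two coefficient bounds}
Write $t_{k,j}=[t^j]T_k$. By \eqref{eq:Tcoeff}, we have $t_{k,1}=1$ and
\begin{equation}\label{eq:Tratio}
 j(j+1)t_{k,j+1}=(k-j)(m-k-j)t_{k,j}\qquad(j\ge1).
\end{equation}
The factor $(k-j)(m-k-j)=k(m-k)-j(m-j)$ increases with $k$ for $k\le d$. Since $t_{k,j}=0$ for $k<j$, induction on $j$ shows that $t_{k,j}$ is also nondecreasing in $k$ in this range.

\begin{proposition}\label{prop:ratios}
For $1\le j<d$,
\begin{align}
 j(j+1)h_{j+1}^*&\le(d-j)(l+1-j)h_j^*,\label{eq:upper}\\
 (j+1)^2h_{j+1}^*&\ge(d-j)(l-j)h_j^*.\label{eq:lower}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{eq:Tratio}, each of $T_1,\ldots,T_d$ satisfies \eqref{eq:upper}. As $w_k\ge0$, so does $h_M^*$.

For \eqref{eq:lower}, we must show that $Lh_M^*\ge0$, where $L$ is the linear functional
\[
 LF:=(j+1)^2[t^{j+1}]F-(d-j)(l-j)[t^j]F.
\]
It vanishes on $1$ and on $B_d=J_{d,l}$. With $\tau_k:=LT_k$, equations \eqref{eq:Bsum} and \eqref{eq:expansion} therefore give
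\begin{equation}\label{eq:two-sums}
 \sum_{k=1}^d(m-2k)\tau_k=0,\qquad Lh_M^*=\sum_{k=1}^dk\varepsilon_k\tau_k.
\end{equation}
By \eqref{eq:Tratio},
\[
 \tau_k=t_{k,j}\Bigl(\frac{j+1}j(k-j)(m-k-j)-(d-j)(l-j)\Bigr).
\]
Both factors are nondecreasing in $k$, and the first is nonnegative. Also $\tau_1\le0<\tau_d$. Hence there is an index $r$ with $1\le r<d$ such that
\[
 \tau_1,\ldots,\tau_r\le0<\tau_{r+1}\le\cdots\le\tau_d.
\]
Note that $2r<m$, so $\varepsilon_1\le\cdots\le\varepsilon_r$.

Suppose that $\varepsilon_r\le0$. Then $k\varepsilon_k\tau_k\ge0$ for $k\le r$. Summation by parts and Lemma~\ref{lem:tails} handle the other terms:
\[
 \sum_{k=r+1}^dk\varepsilon_k\tau_k=E_{r+1}(r+1)\tau_{r+1}+\sum_{k=r+2}^dE_k\bigl(k\tau_k-(k-1)\tau_{k-1}\bigr)\ge0.
\]

Suppose that $\varepsilon_r>0$. We argue as in the usual proof of Chebyshev's sum inequality. Put $\gamma=r\varepsilon_r/(m-2r)>0$. By \eqref{eq:eps}, the number $k\varepsilon_k-\gamma(m-2k)$ is nonpositive for $k\le r$ and nonnegative for $r<k\le d$. These are the signs of $\tau_k$, so \eqref{eq:two-sums} gives
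\[
 Lh_M^*=\sum_{k=1}^d\bigl(k\varepsilon_k-\gamma(m-2k)\bigr)\tau_k\ge0.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:ulc}}{Proof of Theorem 1.2}}
\begin{proof}
After dualizing and deleting loops, we may assume that $M$ is loopless of rank two. If it has two parallel classes, then $h_M^*=J_{u,v}$ for some $u\le v$. This polynomial has degree $u$, and $h_j^*/\binom uj=\binom vj$ is positive and log-concave for $0\le j\le u$.

Otherwise we are in the setting above, and we may assume $d\ge2$. Lemma~\ref{lem:tails} identifies the degree and gives positivity. For $2\le j<d$, multiply \eqref{eq:upper} by the inequality
\[
 (d-j+1)(l+1-j)h_{j-1}^*\le j^2h_j^*,
\]
which is \eqref{eq:lower} at $j-1$. Cancelling $j(l+1-j)>0$ gives \eqref{eq:ulc}.

It remains to treat $j=1$. Since $t_{1,2}=0$, equations \eqref{eq:expansion} and \eqref{eq:Tratio} give $2h_2^*\le(d-1)l(h_1^*-w_1)$. Also $w_1=m-s$, and Lemma~\ref{lem:tails} gives
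\[
 h_1^*=dl+\sum_kk\varepsilon_k=dl+\sum_{r\ge1}E_r\ge dl+s-4.
\]
As $m\ge2d\ge4$, we get $dl\le h_1^*+w_1$. Therefore
\[
 2dh_2^*\le(d-1)(h_1^*+w_1)(h_1^*-w_1)\le(d-1)(h_1^*)^2,
\]
which is \eqref{eq:ulc} at $j=1$.

Finally, for a positive sequence, \eqref{eq:ulc} makes the ratios $h_{j+1}^*/h_j^*$ strictly decreasing. This gives strict log-concavity and unimodality.
\end{proof}

\section*{Declaration of AI use}
This paper was written by an AI model. No computer algebra or numerical software was used.

\begin{thebibliography}{99}
\bibitem{AAR} G.~E. Andrews, R.~Askey, and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.
\bibitem{CaoFu} Y.~Cao and H.~Fu, Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids, arXiv:2610.40496 (2026).
\bibitem{DLHK} J.~A. De Loera, D.~C. Haws, and M.~K\"oppe, Ehrhart polynomials of matroid polytopes and polymatroids, \emph{Discrete Comput. Geom.} 42 (2009), 670--702.
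\bibitem{Ehrhart} E.~Ehrhart, Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions, \emph{C. R. Acad. Sci. Paris} 254 (1962), 616--618.
\bibitem{Ferroni} L.~Ferroni, On the Ehrhart polynomial of minimal matroids, \emph{Discrete Comput. Geom.} 68 (2022), 255--273.
\bibitem{FJS} L.~Ferroni, K.~Jochemko, and B.~Schr\"oter, Ehrhart polynomials of rank two matroids, \emph{Adv. in Appl. Math.} 141 (2022), 102410.
\bibitem{Fu} H.~Fu, Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials, arXiv:2609.37439 (2026).
\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{Stanley} R.~P. Stanley, Decompositions of rational convex polytopes, \emph{Ann. Discrete Math.} 6 (1980), 333--342.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}
\end{document}
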